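# A short proof of the variance lower bound for generalized divisor functions in arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Mastrostefano's lower bound for the variance of generalized divisor functions in arithmetic progressions, with the same range and the same uniformity. The deepest input is the prime number theorem. The proof also removes the Euler product $c_0$ from both hypothesis and conclusion, and improves the factor $\beta^2$ to $\beta$.

## 1. Introduction

Let $N$ be a large integer and put $L=\log N$. The variance of $f:\mathbb N\to\mathbb C$ in arithmetic progressions is $V(Q,f)=\sum_{q\le Q}V_q$, where

$$V_q=\sum_{h\mid q}\ \sum_{\substack{a \bmod q\\ (a,q)=h}}\Bigg|\sum_{\substack{n\le N\\ n\equiv a\ (q)}}f(n)-\frac1{\phi(q/h)}\sum_{\substack{n\le N\\ (n,q)=h}}f(n)\Bigg|^2 .$$

Let $d_\alpha(n)$ denote the coefficients of $\zeta(s)^\alpha$. A multiplicative function $f$ is a *generalized divisor function* if $|f(n)|\le d_\kappa(n)$ whenever all prime factors of $n$ are at most $N$, and if, for $2\le x\le N$,

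$$\sum_{p\le x}f(p)\log p=\alpha x+O\Big(\frac{x}{(\log x)^{A_1}}\Big),\qquad \sum_{p\le x}|f(p)-1|^2\log p=\beta x+O\Big(\frac{x}{(\log x)^{A_2}}\Big).\tag{1}$$

We keep the standing normalization of [M1, Remark 1.2], namely $\kappa>1$, $|\alpha|\le\kappa$ and $0<\beta\le(\kappa+1)^2$. Thus

$$K:=(\kappa+1)^2+\kappa-\Re\alpha-\beta+4\ge4 .$$

The main hypotheses are that $\alpha\notin\{0,-1,-2,\dots\}$ and

$$A_1>K,\qquad A_2>A_1-K+1,\qquad \beta\ge L^{K-A_1},\qquad |\Gamma(\alpha)|\le L.\tag{2}$$

Throughout, implied constants and the meaning of "$N$ large" may depend on $\delta,\kappa,A_1,A_2$ and the constants in (1). They do not otherwise depend on $f,\alpha,\beta$ or $Q$.

### Known results

Harper and Soundararajan [HS], building on work of Liu, Perelli and Hooley, proved that $V(Q,d_k)\gg_{k,\delta}QNL^{k^2-1}$ for integers $k\ge2$ and $N^{1/2+\delta}\le Q\le N$. Mastrostefano extended this as follows.

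**Theorem A** ([M1, Theorem 1.3]). *Let $\delta>0$ be sufficiently small, let $N$ be large, and let $N^{1/2+\delta}\le Q\le N$. Let $f$ be a generalized divisor function satisfying (2). Suppose also that $A_1>\kappa+2$ and $|c_0|\ge L^{\delta-1}$, where*

$$c_0=\prod_{p\le N}\Big(1+\frac{f(p)}p+\frac{f(p^2)}{p^2}+\cdots\Big)\Big(1-\frac1p\Big)^\alpha .$$

*Then*

$$V(Q,f)\gg\Big|\frac{c_0\beta}{\Gamma(\alpha)}\Big|^2Q\sum_{n\le N}|f(n)|^2 .$$

The only earlier proof I know is the one in [M1]. The sequel [M2, Theorem 1.4] gives sharper bounds, linear in $\beta$, for the particular functions $\alpha^{\omega(n)}$ and $\alpha^{\Omega(n)}$ with real $\alpha$ very close to $1$. Harper's asymptotics [H] for general sequences require equidistribution to small moduli, which (1) does not provide.

### What is new

**Theorem 1.** *Let $0<\delta\le 1/2$, let $N$ be large, and let $N^{1/2+\delta}\le Q\le N$. If $f$ is a generalized divisor function satisfying (2), then*

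$$V(Q,f)\gg\frac{\beta}{|\Gamma(\alpha)|^2}\,QNL^{\beta+2\Re\alpha-2}\gg\frac{\beta}{|\Gamma(\alpha)|^2}\,Q\sum_{n\le N}|f(n)|^2 .$$

Since $\beta\ll1$ and $c_0\ll1$ (see §2), this contains Theorem A. The main contribution, however, is the proof, which simplifies that of [M1, §§3–11] in three ways.

1. A count of Farey fractions bounds the variance below by a mean square of sums of $f$ twisted by Ramanujan sums (§3). This replaces both propositions that [M1] imports from [HS], and the whole analysis of an auxiliary divisor sum.
2. Only a smoothed mean value of $f$ is then needed, and this is exactly a fractional integral (§4). This replaces the Selberg–Delange theorem of [GK] and its variant with a varying coprimality condition.
3. The twisted sums are estimated in mean square over the modulus, where everything is an Euler product (§§5–6). The six groups of conditions on the modulus, the Faà di Bruno expansions and the case analysis of [M1, §10] all disappear.

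Several ideas are borrowed. The passage from the variance to exponential sums, the use of Ramanujan sums with moduli below $\sqrt N$, and the use of smooth moduli come from [HS]. Giving the modulus one large prime factor comes from [M1]. Inequality (6) is of the type used by Gallagher [G]. The smoothness of the function $G$ in §4 is observed in [GK]. Fourier expansion in the variable $\log b/\log N$ is a familiar sieve device; see [GT, Appendix D]. No result from these papers is assumed.

### Tools and notation

We use the divisor bound, Mertens' estimates, and the prime number theorem in the form $\sum_{p\le x}\log p=x+O_A(x/(\log x)^A)$ for every $A$ [MV, Theorem 6.9].

For the second inequality of Theorem 1 only, we use the following elementary bound [MV, Theorem 2.14]. If $h\ge0$ is multiplicative, $\sum_{p\le x}h(p)\log p\ll x$ for all $x\ge 1$, and $\sum_p\sum_{\nu\ge2}h(p^\nu)p^{-\nu}\log p^\nu\ll1$, then

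$$\sum_{n\le N}h(n)\ll\frac NL\sum_{n\le N}\frac{h(n)}n.\tag{3}$$

We write $e(\theta)=e^{2\pi i\theta}$. A star restricts a sum to reduced residues, and $c_q(n)=\sum^*_{a\bmod q}e(an/q)$ is the Ramanujan sum.

## 2. Reduction to two propositions

Put

$$B=3\kappa,\qquad W=\prod_{p\le4B^2}p,\qquad R=N^{1/2-\delta/2},\qquad Z=\frac{L^{\alpha-1}}{\Gamma(\alpha)} .$$

Define a multiplicative function $g$ by setting, for $\nu\ge1$,

$$g(p^\nu)=\begin{cases}0&p\mid W,\\ f(p^\nu)&p\nmid W,\ p\le N,\\ d_\alpha(p^\nu)&p>N.\end{cases}$$

Then $|g|\le d_\kappa$, and $g(n)=f(n)1_{(n,W)=1}$ for $n\le N$. Fix a smooth function $w\ge0$ on $\mathbb R$, supported in $[0,1]$, with $\int w=1$. Define

$$S_q=\sum_n\frac{g(n)c_q(n)}n\,w(L-\log n).$$

Only $n\le N$ contribute. Let $\mathcal Q$ be the set of squarefree $q$ coprime to $W$ with $R<q\le\sqrt N/W$. Under the hypotheses of Theorem 1 we prove the following two bounds.

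**Proposition 2.** $\displaystyle\sum_{q\in\mathcal Q}\frac{|S_q|^2}{\phi(q)}\ll\frac{V(Q,f)}{QN}+N^{-\delta/3}.$

**Proposition 3.** $\displaystyle\sum_{q\in\mathcal Q}\frac{|S_q|^2}{\phi(q)}\gg\beta|Z|^2L^\beta.$

*Deduction of Theorems 1 and A.* By (2) we have $\beta|Z|^2L^\beta\ge L^{-O(1)}$, so the term $N^{-\delta/3}$ is negligible. The first inequality of Theorem 1 follows.

Partial summation from (1) gives, for $2\le x\le N$,

$$\sum_{p\le x}\frac{f(p)}p=\alpha\log\log x+O(1),\qquad\sum_{p\le x}\frac{|f(p)-1|^2}p=\beta\log\log x+O(1).\tag{4}$$

Apply (3) to $|f|^2$, restricted to integers with no prime factor above $N$. Since $|f|^2=|f-1|^2+2\Re f-1$, we get

$$\sum_{n\le N}|f(n)|^2\ll \frac NL\exp\Big(\sum_{p\le N}\frac{|f(p)|^2}{p}\Big)\ll NL^{\beta+2\Re\alpha-2}.$$

This is the second inequality. Finally, the factor of $c_0$ at $p$ has modulus at most $\exp\big(\Re(f(p)-\alpha)/p+O(p^{-2})\big)$. Hence $c_0\ll1$ by (4), and Theorem A follows. ∎

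## 3. Proof of Proposition 2

Here we use only that $|f(n)|\le N^{o(1)}$ for $n\le N$. Let $F(\theta)=\sum_{n\le N}f(n)e(n\theta)$. By Parseval's identity, $\int_0^1|F|^2\le N^{1+o(1)}$ and $\int_0^1|F'|^2\le N^{3+o(1)}$.

**Step 1: the variance controls $F$ at fractions.** Fix $q\le Q$, and let $U(a)$ be the sum of $f(n)$ over $n\le N$ with $n\equiv a\pmod q$. The units modulo $q$ act transitively on the classes with a given value of $(a,q)$. Therefore

$$V_q=\sum_{a\bmod q}\Big|U(a)-\frac1{\phi(q)}\sum_{u\bmod q}^*U(ua)\Big|^2 .$$

At a frequency $b$ coprime to $q$, the discrete Fourier transform of the expression inside the absolute value is $F(b/q)-\mu_q$, where

$$\mu_q=\frac1{\phi(q)}\sum_{u\bmod q}^*F(u/q)=\frac1{\phi(q)}\sum_{n\le N}f(n)c_q(n).$$

Apply Parseval's identity modulo $q$ and discard the other frequencies:

$$qV_q\ge\sum_{b\bmod q}^*|F(b/q)-\mu_q|^2=\sum_{b\bmod q}^*|F(b/q)|^2-\phi(q)|\mu_q|^2 .$$

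Since $|c_q(n)|\le(n,q)$, we have $|\mu_q|\le N^{1+o(1)}/\phi(q)$. Summing over $q$ gives

$$\sum_{q\le Q}\ \sum_{b\bmod q}^*|F(b/q)|^2\le Q\,V(Q,f)+N^{2+o(1)}.\tag{5}$$

**Step 2: from fractions to an integral.** Cut $[0,1]$ at the reduced fractions with denominator at most $Q/2$. Each resulting Farey interval $I=[a/r,a'/r']$ satisfies $a'r-ar'=1$ and $r+r'>Q/2$. Hence

$$|I|=\frac1{rr'}\le\frac4{Q\min(r,r')}.$$

Consider the pairs of integers $1\le j\le Q/(2r)$, $1\le j'\le Q/(2r')$. At least half of them are coprime, because $\sum_pp^{-2}<1/2$. The coprime pairs give distinct reduced fractions $(ja+j'a')/(jr+j'r')$ in the interior of $I$, with denominators at most $Q$. So the interior of $I$ contains at least $Q^2|I|/32$ of the fractions in (5). It follows that

$$\sum_I|I|\min_I|F|^2\ll\frac{V(Q,f)}Q+N^{1-2\delta+o(1)} .$$

On $I$ we have $|F|\le\min_I|F|+\int_I|F'|$. By Cauchy–Schwarz,

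$$\int_I|F|^2\le2|I|\min_I|F|^2+2|I|^2\int_I|F'|^2.\tag{6}$$

Let $\mathfrak m$ be the union of the intervals with $\min(r,r')>R$. Each of these has length at most $4/(QR)\le4N^{-1-\delta/2}$. Summing (6) over them gives

$$\int_{\mathfrak m}|F|^2\ll\frac{V(Q,f)}Q+N^{1-\delta+o(1)}.\tag{7}$$

**Step 3: back to fractions with smaller denominators.** Let $\mathcal X\subset\mathbb R/\mathbb Z$ be the set of fractions with reduced denominator in $(R,\sqrt N]$. These points are at least $1/N$ apart. Write $\|\cdot\|$ for the distance to the nearest integer.

If $\theta\notin\mathfrak m$, then $\theta$ is within $4/(rQ)$ of a fraction with denominator $r\le R$. Hence, for every $\xi\in\mathcal X$,

$$\|\xi-\theta\|\ge\frac1{r\sqrt N}-\frac4{rQ}\ge\frac1{2R\sqrt N}=\frac{N^{\delta/2}}{2N}.$$

Let $\Phi(\theta)=\sum_nn^{-1}w(L-\log n)e(n\theta)$. Its coefficients are $1/N$ times a fixed smooth, compactly supported function of $n/N$. Summing by parts twice gives $\Phi(\theta)\ll(1+N\|\theta\|)^{-2}$. Consequently

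$$\int_0^1|\Phi|\ll\frac1N,\qquad\sum_{\xi\in\mathcal X}|\Phi(\xi-\theta)|\ll\begin{cases}1&\theta\in\mathfrak m,\\N^{-\delta/2}&\theta\notin\mathfrak m.\end{cases}$$

Put

$$\widetilde F(\xi)=\sum_n\frac{f(n)}nw(L-\log n)e(n\xi)=\int_0^1F(\theta)\Phi(\xi-\theta)\,d\theta .$$

By Cauchy–Schwarz and (7),

$$\sum_{\xi\in\mathcal X}|\widetilde F(\xi)|^2\ll\frac1N\int_0^1|F(\theta)|^2\sum_{\xi\in\mathcal X}|\Phi(\xi-\theta)|\,d\theta\ll\frac{V(Q,f)}{QN}+N^{-\delta/3}.\tag{8}$$

Finally, write $1_{(n,W)=1}=\sum_{j\bmod W}\lambda_je(jn/W)$, where $\sum_j|\lambda_j|^2\le1$. Then

$$|S_q|^2=\Big|\sum_{j\bmod W}\ \sum_{a\bmod q}^*\lambda_j\widetilde F\Big(\frac jW+\frac aq\Big)\Big|^2\le\phi(q)\sum_{j\bmod W}\ \sum_{a\bmod q}^*\Big|\widetilde F\Big(\frac jW+\frac aq\Big)\Big|^2 .$$

For $q\in\mathcal Q$, the reduced denominator of $j/W+a/q$ is $q$ times a divisor of $W$. As $q,j,a$ vary, these points are therefore distinct elements of $\mathcal X$. So (8) proves the proposition. ∎

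## 4. The smoothed mean value

For $\Re s>0$ write

$$D(s)=\sum_n\frac{g(n)}{n^{1+s}}=\prod_pD_p(p^{-1-s}),\qquad D_p(X)=\sum_{\nu\ge0}g(p^\nu)X^\nu .$$

By Bernoulli's inequality and the choice $B=3\kappa$,

$$|D_p(X)-1|\le(1-1/B)^{-\kappa}-1\le\tfrac12\qquad(|X|\le1/B).\tag{9}$$

Define

$$M(y)=\sum_n\frac{g(n)}nw(y-\log n),\qquad E=L^{\kappa+3/2-A_1}.$$

**Lemma 4.** *There is a function of the form*

$$\psi(u)=\gamma+\int_{\mathbb R}\rho(t)e^{-itu}\,dt,$$

*with $|\gamma|\asymp1$ and $\rho(t)\ll_j|\alpha-1|(1+|t|)^{-j}$ for every $j\ge0$, such that for $0\le u\le3/4$,*

$$M((1-u)L)=Z\psi(u)+O(E),\qquad\psi(u)=\gamma(1-u)^{\alpha-1}+O(|\alpha-1|/L).$$

*Proof.* Let $J$ be the largest integer less than $A_1$. Then $J\ge4$ and $J\ge A_1-1$.

**Step 1: the function $G(s)=s^\alpha D(s)$.** By (1) and the prime number theorem,

$$\Delta(x):=\sum_{p\le x}g(p)\log p-\alpha x\ll\frac x{(\log2x)^{A_1}}\qquad(x\ge1).$$

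By (9), $\log D(s)=\sum_pg(p)p^{-1-s}+P(s)$, where $P$ is analytic and bounded for $\Re s>-1/4$. Each derivative of $P$ is thus bounded for $\Re s>0$. In that half-plane, partial summation gives

$$\frac{G'}G(s)=P'(s)-\alpha-(1+s)\int_1^\infty\frac{\Delta(x)}{x^{2+s}}\,dx .$$

Since $J<A_1$, differentiating under the integral sign yields

$$(G'/G)^{(j)}(s)\ll1+|s|\qquad(0\le j\le J-1,\ \Re s>0).\tag{10}$$

Put $s_1=s+1/(1+|s|)$. Integrating $G'/G$ from $s$ to $s_1$ shows that

$$|G(s)|\asymp|G(s_1)|\le|s_1^\alpha|\,\zeta(1+\Re s_1)^\kappa\ll(1+|s|)^{2\kappa}.$$

Differentiating $G'=G\cdot(G'/G)$ repeatedly, we obtain

$$G^{(j)}(s)\ll(1+|s|)^{2\kappa+j}\qquad(0\le j\le J,\ \Re s>0).\tag{11}$$

Also, (10) gives $|G(s)|\asymp|G(1)|=|D(1)|\asymp1$ for real $0<s\le1$.

**Step 2: $M$ is a fractional integral.** Let $\hat w(s)=\int w(v)e^{-sv}\,dv$. On $\Re s\ge0$, this function and each of its derivatives decay faster than any power of $|s|$. Hence

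$$k(v)=\frac1{2\pi i}\int_{\Re s=\sigma}G(s)\hat w(s)e^{sv}\,ds$$

is smooth and independent of $\sigma>0$. Letting $\sigma\to\infty$ shows that $k(v)=0$ for $v\le0$. Integrating by parts $J$ times, using (11), and letting $\sigma\to0$ shows that

$$k^{(j)}(v)\ll_j(1+v)^{-J}\qquad(v\ge0,\ j\ge0).\tag{12}$$

By Fourier inversion, $k^{(j)}$ has Laplace transform $s^jG(s)\hat w(s)$. Taking $j=0$ and $s\to0^+$ gives $|\int_0^\infty k|\asymp1$. By (12), the number $\gamma:=\int_0^{L/8}k$ also satisfies $|\gamma|\asymp1$.

Let $r\ge0$ be the least integer with $\Re\alpha+r\ge1/2$. Then $r\ll1$ and $\Re\alpha+r\le\kappa+1/2$. For $y\ge0$ we have

$$M(y)=\int_0^y\frac{(y-v)^{\alpha+r-1}}{\Gamma(\alpha+r)}\,k^{(r)}(v)\,dv.\tag{13}$$

Indeed, both sides are continuous, and both have Laplace transform $D(s)\hat w(s)=s^{-\alpha-r}\cdot s^rG(s)\hat w(s)$.

**Step 3: the function $\psi$.** Take $y=(1-u)L$ with $0\le u\le3/4$. By (12), the range $v>L/8$ contributes $O(L^{\Re\alpha+r-J})=O(E)$ to (13). On $[0,L/8]$, integrate by parts $r$ times. The boundary terms vanish at $0$, and at $L/8$ they are $O(E)$, since $1/\Gamma$ is entire. Thus

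$$M((1-u)L)=Z\int_0^{L/8}k(v)(1-u-v/L)^{\alpha-1}\,dv+O(E).\tag{14}$$

Fix a smooth function $\chi$ that is supported in $[-1,4/5]$ and equals $1$ on $[0,3/4]$. Define

$$\psi(u)=\gamma+\chi(u)\int_0^{L/8}k(v)\big((1-u-v/L)^{\alpha-1}-1\big)\,dv,$$

with $\psi=\gamma$ outside the support of $\chi$. On that support, $x=1-u-v/L$ lies in $[3/40,2]$. There $x^{\alpha-1}-1$ and each of its derivatives are $O(|\alpha-1|)$. So $\psi-\gamma$ is supported in $[-1,4/5]$ and has $j$-th derivative $O_j(|\alpha-1|)$ for every $j\ge0$. Fourier inversion now supplies $\rho$.

For $0\le u\le3/4$, $\psi(u)$ equals the integral in (14), which proves the first formula. The second follows from the mean value theorem and $\int_0^\infty v|k(v)|\,dv\ll1$. ∎

## 5. Twisting by Ramanujan sums

Let $q\le\sqrt N$ be squarefree and coprime to $W$. Since $c_q(n)=\prod_{p\mid q}(p1_{p\mid n}-1)$, twisting $g$ by $c_q$ replaces the Euler factor $D_p$ by $(p-1)D_p-p$ for each $p\mid q$. So $\sum_ng(n)c_q(n)n^{-1-s}=D(s)H_q(s)$, where

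$$H_q(s)=\prod_{p\mid q}\Big(p-1-\frac p{D_p(p^{-1-s})}\Big)=:\sum_{b\ge1}\frac{h_q(b)}{b^s}.$$

Comparing coefficients gives the exact formula

$$S_q=\sum_bh_q(b)M(L-\log b).\tag{15}$$

By (9) and Cauchy's estimate, the $\nu$-th Taylor coefficient of $1/D_p$ has modulus at most $2B^\nu$. Hence, for $4B^2<p\le\sqrt N$,

$$h_p(1)=-1,\qquad h_p(p)=f(p),\qquad|h_p(p^\nu)|\le2p(B/p)^\nu\quad(\nu\ge1).$$

Summing geometric series, and using $|p^{-i\nu\tau}-1|\ll\nu\min(1,|\tau|\log p)$ for real $\tau$, we get

$$\sum_{\nu\ge2}|h_p(p^\nu)|\ll\frac1p,\qquad\sum_{\nu\ge0}|h_p(p^\nu)|p^{\nu/2}\ll\sqrt p,\qquad H_p(i\tau)-H_p(0)\ll\min(1,|\tau|\log p).\tag{16}$$

In particular $H_p(0)=f(p)-1+O(1/p)$ and $H_p(i\tau)\ll1$.

In view of (15) and Lemma 4, we compare $S_q$ with $ZT_q$, where

$$T_q:=\sum_bh_q(b)\,\psi\Big(\frac{\log b}L\Big)=\gamma H_q(0)+\int_{\mathbb R}\rho(t)H_q(it/L)\,dt.\tag{17}$$

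**Lemma 5.** $\displaystyle\sum_{q\in\mathcal Q}\frac{|S_q-ZT_q|^2}{\phi(q)}\ll\beta|Z|^2L^{\beta-1}.$

*Proof.* The difference $M(L-\log b)-Z\psi(\log b/L)$ is $O(E)$ for $b\le N^{3/4}$, by Lemma 4. It is trivially $O(L^\kappa)$ for all $b$. The second bound in (16) gives

$$\sum_{b>N^{3/4}}|h_q(b)|\le N^{-3/8}\prod_{p\mid q}O(\sqrt p)\le N^{-1/8+o(1)},$$

so the terms with $b>N^{3/4}$ contribute $O(E)$. The first bound in (16) then gives

$$S_q-ZT_q\ll E\prod_{p\mid q}\big(\kappa+1+O(1/p)\big).$$

Thus the sum in the lemma is

$$\ll E^2\prod_{p\le N}\Big(1+\frac{(\kappa+1)^2}p+O(p^{-2})\Big)\ll E^2L^{(\kappa+1)^2}.$$

By the definitions of $E$ and $K$, the inequality $\beta\le(\kappa+1)^2$, and (2),

$$E^2L^{(\kappa+1)^2}\le L^{2(K-A_1)}L^{\beta+2\Re\alpha-5}\le\beta^2L^{\beta+2\Re\alpha-5}\le\beta^2|Z|^2L^{\beta-1}.$$

Since $\beta\ll1$, the lemma follows. ∎

## 6. Proof of Proposition 3

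We use moduli $q=\ell m$, with $\ell$ a large prime and $m$ smooth. The prime produces the factor $\beta$, and the smooth part produces $L^\beta$. We repeatedly use the inequality

$$|x|^2\ge\tfrac12|y|^2-|x-y|^2.\tag{18}$$

Let $\mathcal P$ be the set of primes in $(R,N^{1/2-\delta/4}]$. Since $R\ge N^{1/4}$, we have $\sum_{\ell\in\mathcal P}1/\phi(\ell)\ll1$.

**Lemma 6.** *We have $|\alpha-1|^2\ll\beta$ and $\displaystyle\sum_{\ell\in\mathcal P}\frac{|T_\ell|^2}{\phi(\ell)}\gg\beta$.*

*Proof.* By (2), both $L^{-A_1}$ and $L^{-A_2}$ are at most $\beta/L$. Say that $a(p)$ has *mean* $\mu$ if

$$\sum_{p\le x}a(p)\log p=\mu x+O(\beta x/L)\qquad(R\le x\le N).$$

By (1) and the prime number theorem, the functions $1$, $f(p)-\alpha$ and $|f(p)-\alpha|^2$ have means $1$, $0$ and $\beta':=\beta-|\alpha-1|^2$ respectively. The last function is nonnegative, so $\beta'\ge-O(\beta/L)$. This proves the first claim.

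Put $x_\ell=1-\log\ell/L$ and $\mathcal I=[\frac12+\frac\delta4,\frac12+\frac\delta2]$. Write

$$f(\ell)x_\ell^{\alpha-1}-1=(\alpha x_\ell^{\alpha-1}-1)+(f(\ell)-\alpha)x_\ell^{\alpha-1}.$$

Expand the square and apply partial summation with the three means above. This gives

$$\sum_{\ell\in\mathcal P}\frac{\log\ell}{\ell L}\big|f(\ell)x_\ell^{\alpha-1}-1\big|^2=\int_{\mathcal I}|\alpha x^{\alpha-1}-1|^2dx+\beta'\int_{\mathcal I}|x^{\alpha-1}|^2dx+O\Big(\frac\beta L\Big).\tag{19}$$

The second integral is $\asymp1$. For the first, note that $(\alpha x^{\alpha-1}-1)/(\alpha-1)$ is continuous in $(\alpha,x)$, with value $1+\log x$ at $\alpha=1$. For no $\alpha$ does it vanish identically on $\mathcal I$. By compactness of the disc $|\alpha|\le\kappa$, the first integral is therefore $\gg|\alpha-1|^2$. So, for some $\eta\gg1$, the right side of (19) is at least

$$\eta(|\alpha-1|^2+\beta')-O(\beta/L)=\eta\beta-O(\beta/L)\gg\beta .$$

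Finally, (16), (17) and Lemma 4 give

$$T_\ell=f(\ell)\psi(1-x_\ell)-\psi(0)+O(1/\ell)=\gamma\big(f(\ell)x_\ell^{\alpha-1}-1\big)+O(\sqrt\beta/L).$$

Here we used the first claim, $\ell>N^{1/4}$ and $\beta\ge L^{-A_1}$. Since $1/\phi(\ell)\ge\log\ell/(\ell L)$, the second claim follows from (18). ∎

Let $0<\varepsilon<1/4$ be a small constant, and take $N$ large in terms of it. Until $\varepsilon$ is fixed, implied constants do not depend on it. Let $\mathcal M$ be the finite set of squarefree integers, including $1$, whose prime factors all lie in $(4B^2,N^\varepsilon]$. By (4) and (16),

$$\Pi:=\sum_{m\in\mathcal M}\frac{|H_m(0)|^2}{\phi(m)}=\prod_{4B^2<p\le N^\varepsilon}\Big(1+\frac{|H_p(0)|^2}{p-1}\Big)\asymp(\varepsilon L)^\beta.\tag{20}$$

**Lemma 7.** *The terms with $m>N^{\delta/8}$ contribute $O(\varepsilon\Pi)$ to (20). Moreover, there is a constant $C\ll1$ such that, for all real $t$,*

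$$\sum_{m\in\mathcal M}\frac{|H_m(it/L)-H_m(0)|^2}{\phi(m)}\ll\varepsilon(1+|t|)^C\,\Pi .$$

*Proof.* Writing $\log m=\sum_{p\mid m}\log p$, we find

$$\sum_{m\in\mathcal M}\frac{|H_m(0)|^2}{\phi(m)}\log m\le\Pi\sum_{4B^2<p\le N^\varepsilon}\frac{|H_p(0)|^2\log p}{p-1}\ll\varepsilon L\,\Pi .$$

This gives the first claim. For the second, let $t_1,t_2\in\{0,t\}$ and consider

$$\Pi(t_1,t_2):=\sum_{m\in\mathcal M}\frac{H_m(it_1/L)\overline{H_m(it_2/L)}}{\phi(m)}=\prod_{4B^2<p\le N^\varepsilon}\Big(1+\frac{H_p(it_1/L)\overline{H_p(it_2/L)}}{p-1}\Big).$$

Each factor in (20) is at least $1$. So (16) shows that $\Pi(t_1,t_2)=\Pi\prod_p(1+\eta_p)$, where

$$\sum_p|\eta_p|\ll\sum_{p\le N^\varepsilon}\frac1p\min\Big(1,\frac{|t|\log p}L\Big)\ll\log(1+\varepsilon|t|).$$

The last step follows from Mertens' estimates, splitting the sum at $\log p=L/|t|$ when $\varepsilon|t|>1$. Hence, for some constant $C\ge1$,

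$$|\Pi(t_1,t_2)-\Pi|\le\big((1+\varepsilon|t|)^C-1\big)\Pi\ll\varepsilon(1+|t|)^C\,\Pi .$$

The sum in the lemma equals $\Pi(t,t)-\Pi(t,0)-\Pi(0,t)+\Pi(0,0)$, so the second claim follows. ∎

*Completion of the proof.* For $\ell\in\mathcal P$ and $m\in\mathcal M$ we have $H_{\ell m}=H_\ell H_m$. If also $m\le N^{\delta/8}$, then the products $\ell m$ are distinct elements of $\mathcal Q$, and (17) gives

$$T_{\ell m}-T_\ell H_m(0)=\int_{\mathbb R}\rho(t)H_\ell(it/L)\big(H_m(it/L)-H_m(0)\big)\,dt .$$

Below, $m$ runs over the elements of $\mathcal M$ up to $N^{\delta/8}$. By Minkowski's inequality, Lemma 7 and the decay of $\rho$, for each $\ell\in\mathcal P$,

$$\sum_m\frac{|T_{\ell m}-T_\ell H_m(0)|^2}{\phi(m)}\ll\varepsilon\Pi\Big(\int_{\mathbb R}|\rho(t)|(1+|t|)^{C/2}\,dt\Big)^2\ll\varepsilon|\alpha-1|^2\,\Pi\ll\varepsilon\beta\,\Pi .$$

Summing over $\ell$ and using (18), we obtain

$$\sum_{q\in\mathcal Q}\frac{|T_q|^2}{\phi(q)}\ge\frac12\sum_{\ell\in\mathcal P}\frac{|T_\ell|^2}{\phi(\ell)}\sum_m\frac{|H_m(0)|^2}{\phi(m)}-O(\varepsilon\beta\,\Pi).$$

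The sum over $\ell$ is $\gg\beta$ by Lemma 6. The sum over $m$ is $(1-O(\varepsilon))\Pi$ by Lemma 7. Now fix $\varepsilon$ sufficiently small. Then (20) and $\beta\le(\kappa+1)^2$ give

$$\sum_{q\in\mathcal Q}\frac{|T_q|^2}{\phi(q)}\gg\beta\,\Pi\gg\beta L^\beta .$$

By (18) and Lemma 5,

$$\sum_{q\in\mathcal Q}\frac{|S_q|^2}{\phi(q)}\ge\frac{|Z|^2}2\sum_{q\in\mathcal Q}\frac{|T_q|^2}{\phi(q)}-O\big(\beta|Z|^2L^{\beta-1}\big)\gg\beta|Z|^2L^\beta .$$

This proves Proposition 3, and with it Theorems 1 and A. ∎
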